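\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The spectral gap of blow-up for wave maps]{The spectral gap of blow-up for wave maps without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge3$, wave maps into the $d$-sphere have an explicit self-similar blow-up solution, which is known to be mode stable without symmetry assumptions. We classify its mode solutions in the larger half-plane $\Re\lambda\ge-\frac12$. Apart from the growth rates $0$ and $1$ produced by symmetries, there is no growth rate if $4\le d\le11$, and exactly one if $d=3$ or $d\ge12$. This additional rate is real and its modes are not co-rotational. It lies between $-0.5$ and $-0.47$ for $d=3$ and is asymptotic to $-2.899\ldots/d$ for large $d$. Explicit nonlinear convergence rates follow. We also prove that all co-rotational growth rates are real, as observed numerically by Bizo\'n. The proofs reduce the mode equation to perturbations of an explicitly diagonalisable difference operator and need no computer assistance.
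\end{abstract}

\maketitle

\section{Introduction}

Wave maps from Minkowski space $\R^{1+d}$ to the sphere $S^d$ are the critical points of the Lorentzian Dirichlet integral. We work in the energy-supercritical range $d\ge3$ and abbreviate
\[
a=d-2,\qquad N=d-1 .
\]
As a chart on $S^d$ we take $\sqrt a$ times the stereographic projection. The wave maps equation for $u=(u_1,\dots,u_d)$ then reads
\begin{equation}\label{eq:wm}
\Box u_i+\frac{2}{a+|u|^2}\Big(u_i\sum_{j=1}^dQ_0(u_j,u_j)-Q_0(u_i,|u|^2)\Big)=0,
\end{equation}
where $\Box=-\partial_t^2+\Delta_x$ and $Q_0(f,g)=-\partial_tf\,\partial_tg+\nabla_xf\cdot\nabla_xg$.

\subsection{The blow-up solution}
Equation \eqref{eq:wm} is solved by
\[
u_0(t,x)=\frac{x}{1-t}.
\]
This solution is due to Shatah \cite{Sha} and Turok--Spergel \cite{TS} for $d=3$, and to Bizo\'n--Biernat \cite{BB} for $d\ge4$. It is stable, modulo symmetries, in the backward light cone of its singularity \cite{WKD,DM1,DM2}. Those results do not say how fast perturbations decay, or which perturbations decay most slowly. These two questions are the subject of this paper.

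\subsection{Self-similar coordinates and symmetries}
Put $\tau=-\log(1-t)$, $y=x/(1-t)$ and $r=|y|$. The backward light cone of $(1,0)$ becomes a cylinder over the closed unit ball $\overline B\subset\R^d$, and $u_0=y$. Write $\Psi=(a+r^2)\Phi$. Then $e^{\lambda\tau}\Psi(y)$ solves the linearisation of \eqref{eq:wm} at $u_0$ if and only if
\begin{equation}\label{eq:mode}
\Big[\Delta-(\lambda+r\partial_r)(\lambda+1+r\partial_r)+\frac{4(N+K)}{a+r^2}-\frac{8Nr^2}{(a+r^2)^2}\Big]\Phi=0,
\end{equation}
where $(K\Phi)_i=\sum_j(y_i\partial_j-y_j\partial_i)\Phi_j$; see \cite[Sections 2.1 and 2.2]{DM1}. Spacetime translations, Lorentz boosts and rotations of the target give the solutions
\begin{align}
\lambda=1:&\qquad \Psi=y,\quad e_i, \label{eq:sym1}\\
\lambda=0:&\qquad \Psi=(r^2-d)e_i,\quad y_ie_j-y_je_i,\quad r^2e_i-d\,y_iy. \label{eq:sym0}
\end{align}

\subsection{Mode stability and the spectral gap}

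\begin{definition}
A \emph{mode solution} with \emph{growth rate} $\lambda\in\C$ is a non-zero $\Psi\in C^\infty(\overline B;\C^d)$ such that $\Phi=\Psi/(a+r^2)$ solves \eqref{eq:mode}. It is \emph{co-rotational} if $\Psi=\psi(r)y$. We denote the set of growth rates by $\Sigma$ and call
\[
\omega_d=-\sup\{\Re\lambda:\lambda\in\Sigma\setminus\{0,1\}\}
\]
the \emph{spectral gap}.
\end{definition}

Weissenbacher, Koch and Donninger \cite{WKD} proved for $d=3$ that \eqref{eq:sym1} and \eqref{eq:sym0} span all mode solutions with $\Re\lambda\ge0$. Donninger and Moscatelli \cite{DM1} proved the same for $d\ge4$. Our main theorem contains both results.

\begin{theorem}\label{thm:main}
Let $d\ge3$. Then
\[
\Sigma\cap\{\Re\lambda\ge-\tfrac12\}=
\begin{cases}
\{1,0\}&\text{if }4\le d\le11,\\
\{1,0,\lambda_d\}&\text{if }d=3\text{ or }d\ge12,
\end{cases}
\]
where $\lambda_d$ is real. The mode solutions for $\lambda=1$ and $\lambda=0$ are spanned by \eqref{eq:sym1} and \eqref{eq:sym0}. Those for $\lambda_d$ have the form $\psi_d(r)Ay$, with a fixed function $\psi_d$ and a $d\times d$ matrix $A$. More precisely:
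\begin{enumerate}
\item If $d=3$, then $A$ ranges over the antisymmetric matrices, and $-0.5<\lambda_3<-0.47$.
\item If $d\ge12$, then $A$ ranges over the symmetric trace-free matrices, and
\[
-\frac5{d-2}<\lambda_d<-\frac2{d-2},\qquad
\lim_{d\to\infty}d\,\lambda_d=-4\int_0^1e^{(s^2-1)/2}\,ds=-2.899\ldots
\]
\end{enumerate}
\end{theorem}

For co-rotational modes we can treat the whole complex plane.

\begin{theorem}\label{thm:corot}
Let $d\ge3$. All growth rates of co-rotational mode solutions are real. Those different from $1$ are exactly the eigenvalues $\mu_1\ge\mu_2\ge\dots$ of the self-adjoint operator \eqref{eq:H}, and
\[
-\frac35<\mu_1<-\frac12,\qquad |\mu_n+n+1|\le2\sqrt{\frac{d-1}{d-2}}\quad(n\ge1).
\]
\end{theorem}

Thus $\omega_d=|\lambda_d|$ for $d=3$ and $d\ge12$. In these dimensions the slowest decaying mode is invisible in the co-rotational class. Moreover, the co-rotational gap exceeds $\frac12$ in every dimension, whereas $\omega_d\to0$. For $4\le d\le11$ we obtain $\frac12\le\omega_d<\frac35$, but we do not identify the slowest mode.

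The gap also controls the nonlinear evolution.

\begin{corollary}\label{cor:nonlinear}
For each $d\ge3$ there is an integer $s$ with the following property. Let $u$ be a $C^{s+1}$ solution of \eqref{eq:wm} on $\{\tau\ge\tau_0,\ y\in\overline B\}$. If
\[
\|u(\tau)-u_0\|_{H^s(B)}+\|\partial_\tau u(\tau)\|_{H^{s-1}(B)}=O(e^{-\delta\tau})
\]
for some $\delta>0$, then the same bound holds for every $\delta<\omega_d$.
\end{corollary}

By \cite{DM2}, the hypothesis holds, after applying a symmetry, for all smooth data sufficiently close to those of $u_0$; see Remark \ref{rem:DM}. For $d=3$, such solutions therefore converge to the blow-up profile at least as fast as $(1-t)^{0.47}$.

\begin{remark}
The proofs of the theorems have three steps.
\begin{itemize}
\item We separate variables and express smoothness at the light cone as a growth condition for a three-term recurrence.
\item We factorise the recurrence in two of the three families of angular sectors, and in the lowest sector of the third. The result has the form $(L+a\xi)f_n=kf_n/(n+\eta)$, where $L$ is self-adjoint with spectrum $a\N_0$, the constant $k$ is real, and $\xi,\eta$ are real translates of $\lambda/2$. The other sectors have a similar form without factorisation.
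\item Taking imaginary parts shows that the relevant growth rates are real. We then count and locate them by monotonicity and explicit test sequences.
\end{itemize}
The earlier mode stability theorems are not used.
\end{remark}

\subsection{Related work}

\subsubsection{The co-rotational case}
Bizo\'n \cite{Biz} computed the co-rotational growth rates for $d=3$ numerically, finding $1$, $-0.542466$, $-2$, $-3.398382,\dots$, and asked why they are real. The same phenomenon was observed in higher dimensions \cite{BB}, and Biernat, Bizo\'n and Maliborski \cite{BBM} conjectured it for a whole family of self-similar solutions. Theorem \ref{thm:corot} settles the question for $u_0$. Co-rotational mode stability was proved by Costin, Donninger and Xia \cite{CDX} for $d=3$, and in all dimensions by Costin, Donninger and Glogi\'c \cite{CDG} with the quasi-solution method. The change of variables in Section \ref{sec:recurrence} and the use of a recurrence come from \cite{Biz,CDG}. Section \ref{sec:removal} is a discrete version of the supersymmetric removal of Donninger, Sch\"orkhuber and Aichelburg \cite{DSA}, which we apply also in sectors that contain no symmetry mode.

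\subsubsection{Stability without symmetry}
The closest works are \cite{WKD} and \cite{DM1}. Both decouple \eqref{eq:mode} by representation theory and then construct quasi-solutions. The decomposition in Section \ref{sec:sectors} is theirs. Nonlinear stability, with an unspecified rate, was proved by Donninger and Moscatelli \cite{DM2}. Corollary \ref{cor:nonlinear} uses their functional setting and their treatment of the first-order terms.

\subsubsection{Heun equations and self-adjoint operators}
Up to sign, $L$ is the generator of a linear birth--death process. Its diagonalisation by Meixner polynomials is classical \cite{KM}. The operator \eqref{eq:H} is of the type known as a non-commutative harmonic oscillator or two-photon Rabi model. Ochiai \cite{Och} found that such eigenvalue problems are equivalent to connection problems for Heun equations; see also \cite{RW,Nak}. To our knowledge, this structure has not been noticed before in the stability theory of blow-up.

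\subsection{Overview}
Section \ref{sec:decoupling} derives the recurrence, Section \ref{sec:removal} factorises it, and Section \ref{sec:standard} introduces $L$. Sections \ref{sec:A}--\ref{sec:B} treat the three families of sectors. Theorem \ref{thm:corot} is proved in Section \ref{sec:A}, Theorem \ref{thm:main} in Section \ref{sec:B}, and Corollary \ref{cor:nonlinear} in Section \ref{sec:nonlinear}.

\section{Decoupling the equation}\label{sec:decoupling}

\subsection{Angular sectors}\label{sec:sectors}
Let $\mathcal H_l$ be the space of homogeneous harmonic polynomials of degree $l$. Define
\begin{align*}
W_{l,-l}&=\nabla\mathcal H_{l+1} &&(l\ge0),\\
W_{l,1}&=\{Y\in\mathcal H_l^d:\ \dv Y=0,\ y\cdot Y=0\} &&(l\ge1),\\
W_{l,l+a}&=\{(2l+d-4)\,p\,y-r^2\nabla p:\ p\in\mathcal H_{l-1}\} &&(l\ge1).
\end{align*}
We call these index pairs $(l,k)$ \emph{sectors}. The spaces $W_{1,-1}$, $W_{1,1}$ and $W_{1,N}$ consist of the fields $Ay$ with $A$ symmetric trace-free, antisymmetric and scalar, respectively. In particular, $(1,N)$ is the co-rotational sector.

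\begin{lemma}[\cite{WKD,DM1}]
The space $L^2(S^{d-1};\C^d)$ is the orthogonal sum of the $W_{l,k}$, and $K=k$ on $W_{l,k}$.
\end{lemma}

\begin{proof}
The field $Y=(2l+d-4)py-r^2\nabla p$ is harmonic, with $\dv Y=(2l+d-2)(l+d-3)p$ and $y\cdot Y=(l+d-3)r^2p$. All three eigenvalues now follow from
\[
KY=y\dv Y-\nabla(y\cdot Y)+Y .
\]
Let $Y\in\mathcal H_l^d$ with $l\ge1$. After subtracting an element of $W_{l,l+a}$ we have $\dv Y=0$. Then $y\cdot Y$ is harmonic, and after subtracting an element of $W_{l,-l}$ we have $Y\in W_{l,1}$. Orthogonality holds because $K$ is symmetric on the sphere.
\end{proof}

Put $\gamma=l+\frac d2$. For $\Phi=\varphi(r)Y(y)$ with $0\ne Y\in W_{l,k}$, equation \eqref{eq:mode} becomes
\begin{equation}\label{eq:ode}
\varphi''+\frac{2\gamma-1}{r}\varphi'-(\lambda+l+r\partial_r)(\lambda+l+1+r\partial_r)\varphi
+\Big[\frac{4(N+k)}{a+r^2}-\frac{8Nr^2}{(a+r^2)^2}\Big]\varphi=0 .
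\end{equation}
The Frobenius indices are $\{0,-2l-a\}$ at $r=0$ and $\{0,\frac N2-\lambda\}$ at $r=1$. Let $\varphi_{l,k}$ be the solution which is analytic in $r^2$ near $0$ and has $\varphi_{l,k}(0)=1$. Let $\Sigma_{l,k}$ be the set of $\lambda$ for which $\varphi_{l,k}$ is analytic at $r=1$.

\begin{lemma}\label{lem:sectors}
Let $\Phi\in C^p(\overline B;\C^d)$ solve \eqref{eq:mode}, where $p\ge2$ and $p>\frac N2-\Re\lambda$. Then the component of $\Phi$ in the sector $(l,k)$ is $\varphi_{l,k}Y$ for some $Y\in W_{l,k}$, and $Y=0$ unless $\lambda\in\Sigma_{l,k}$. Consequently $\Sigma=\bigcup\Sigma_{l,k}$.
\end{lemma}

\begin{proof}
Pair $\Phi(r\,\cdot)$ with an element of $W_{l,k}$ on the sphere. This gives a function $r^l\varphi\in C^p([0,1])$, where $\varphi$ solves \eqref{eq:ode}. Boundedness at $0$ makes $\varphi$ a multiple of $\varphi_{l,k}$. A solution which is not analytic at $1$ contains a non-analytic term $(1-r)^{N/2-\lambda}$ or $(1-r)^{N/2-\lambda}\log(1-r)$, and so is not $C^p$. Conversely, $\varphi_{l,k}Y$ is smooth on $\overline B$ if $\lambda\in\Sigma_{l,k}$.
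\end{proof}

\subsection{The recurrence relation}\label{sec:recurrence}
Set $\eps=1$ if $k=1$ and $\eps=0$ otherwise, and put
\[
j_0=\frac{\lambda+l+\eps}{2},\qquad m=l+N-\eps a=\gamma+\frac a2-\eps a .
\]
In formulas with a sequence index $n$, we write $j=n+j_0$. Sequences are indexed by $n\ge0$, entries with index $-1$ are zero, and $\gr(x)=\limsup|x_n|^{1/n}$. Expand
\[
\varphi_{l,k}(r)=a^{j_0}(a+r^2)^{-j_0}G(z),\qquad z=\frac{r^2}{a+r^2},\qquad G(z)=\sum_{n\ge0}x_nz^n .
\]

\begin{lemma}\label{lem:rec}
We have $x_0=1$ and, for $n\ge0$,
\begin{equation}\label{eq:rec}
\begin{gathered}
(n+1)(n+\gamma)x_{n+1}-D_nx_n+N(j-2)(j+1)x_{n-1}=0,\\
D_n=j(aj+2n+m)-N-k .
\end{gathered}
\end{equation}
The conditions $\lambda\in\Sigma_{l,k}$, $\gr(x)<N$ and $\gr(x)\le1$ are equivalent.
\end{lemma}

\begin{proof}
We compute in Cartesian coordinates. Let $\rho=a(1-t)^2+|x|^2$ and
\[
F_{n,j}=(1-t)^\eps\,Y(x)\,|x|^{2n}\rho^{-j}.
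\]
Then $e^{\lambda\tau}\varphi_{l,k}Y(y)=a^{j_0}\sum_nx_nF_{n,n+j_0}$, and \eqref{eq:mode} says that this function is annihilated by $\frac14\Box+(N+k)\rho^{-1}-2N|x|^2\rho^{-2}$. On $Y$ times radial functions, $\Delta$ acts as the radial Laplacian in dimension $2\gamma$. Using $Q_0(\rho,\rho)=4N|x|^2-4a\rho$, we get
\[
\tfrac14\Box F_{n,j}=n(n+\gamma-1)F_{n-1,j}-j(aj+2n+m)F_{n,j+1}+Nj(j+1)F_{n+1,j+2}.
\]
Comparing coefficients gives \eqref{eq:rec}.

The equation for $G$ is singular only at $z=0,\frac1N,1,\infty$, which correspond to $r^2=0,1,\infty,-a$. The radius of convergence of $G$ is therefore $\frac1N$ if $G$ is singular at $\frac1N$, and at least $1$ otherwise.
\end{proof}

\section{Removing the explicit mode solutions}\label{sec:removal}

In the sectors listed in Table \ref{tab}, we transform \eqref{eq:rec} into
\begin{equation}\label{eq:red}
(n+1)(n+\nu)w_{n+1}-\big[(n+\eta)(dn+\nu+a\xi)-k\big]w_n+N(n+\eta)(n+\eta-1)w_{n-1}=0 .
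\end{equation}
Since $\nu>0$, a solution of \eqref{eq:red} is determined by $w_0$.

\begin{table}[ht]
\caption{Parameters of the transformed recurrence.}\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}clcccc@{}}
\toprule
Row & Sector & $\nu$ & $2\xi$ & $2\eta$ & $2c/a$\\
\midrule
1 & $(l,l+a)$, $l\ge1$ & $l+1+\frac d2$ & $\lambda+l+1$ & $\lambda+l+2$ & $\lambda+3-l-d$\\
2 & $(1,1)$ & $2+\frac d2$ & $\lambda+1$ & $\lambda+4$ & $\lambda+1-d$\\
3 & $(l,-l)$, $l\ge0$ & $l-1+\frac d2$ & $\lambda+l-1$ & $\lambda+l$ & $\lambda+l+1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:susy}
In each sector of Table \ref{tab} and for each $\lambda\in\C$, there is a solution $w$ of \eqref{eq:red} with $\gr(w)\le\gr(x)$, and with equality if $c\ne0$. It is non-zero, except in rows 1 and 2 when $c(j_0-1)=0$. In that case $\lambda\in\Sigma_{l,k}$ if and only if $j_0=1$, that is, $\lambda=2-l-\eps$. The corresponding mode solutions are $\Psi=Y\in W_{l,k}$.
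\end{lemma}

\begin{proof}
\emph{Rows 1 and 2.} Here $k=m-1$, so $D_n=n(j+1)+(j-1)(aj+a+n+m)$. Equivalently,
\[
D_n=n(j+1)+(j-1)\big(N(n+\gamma)+c\big),\qquad c=a(j_0+\tfrac32-\eps-\gamma).
\]
Hence \eqref{eq:rec} can be written as the system
\[
w_n=(n+1)x_{n+1}-N(j-1)x_n,\qquad c(j-1)x_n=(n+\gamma)w_n-(j+1)w_{n-1},
\]
where the first equation defines $w$. The claims about $\gr$ follow. Multiply the first equation by $cj$ and insert the second, for the indices $n$ and $n+1$. This gives
\[
(n+1)(n+\gamma+1)w_{n+1}-\big[(j+1)(aj+2n+m+1)-k\big]w_n+Nj(j+1)w_{n-1}=0,
\]
which is \eqref{eq:red} with $\nu=\gamma+1$, $\xi=j_0+\frac12-\eps$ and $\eta=j_0+1$.

We have $\gamma w_0=c(j_0-1)$. If this vanishes, then $w=0$ and $G=(1-Nz)^{1-j_0}$. For $j_0=1$ we get $\Psi=aY$. For $c=0$ and $j_0\ne1$ we have $j_0=\gamma-\frac32+\eps>1$, so $G$ is singular at $\frac1N$.

\emph{Row 3.} Here
\[
D_n=(n+\gamma-1)(j+1)+(j-1)\big(N(n+1)+c\big),\qquad c=a(j_0+\tfrac12),
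\]
and \eqref{eq:rec} becomes
\[
w_n=(n+\gamma-1)x_n-N(j-2)x_{n-1},\qquad c(j-1)x_n=(n+1)w_{n+1}-(j+1)w_n .
\]
The claims about $\gr$ follow again, and $w_0=\gamma-1\ne0$. Multiplying the first equation by $c(j-1)$ and inserting the second gives
\[
(n+1)(n+\gamma-1)w_{n+1}-\big[j(aj+2n+l)+l\big]w_n+Nj(j-1)w_{n-1}=0 .
\]
This is \eqref{eq:red} with $\nu=\gamma-1$, $\xi=j_0-\frac12$ and $\eta=j_0$.
\end{proof}

\section{Self-adjoint standard form}\label{sec:standard}

\subsection{The difference operator}
Write $(\nu)_n=\nu(\nu+1)\cdots(\nu+n-1)$. For $\nu>0$ let
\[
\pi_n=\Big(\frac aN\Big)^{\nu}\frac{(\nu)_n}{n!\,N^n},\qquad
(L_\nu f)_n=(n+\nu)(f_n-f_{n+1})+Nn(f_n-f_{n-1}).
\]
The weights $\pi_n$ sum to $1$. Until Section \ref{sec:nonlinear}, norms and inner products are those of $\ell^2(\pi)$. Every $f\in\ell^2(\pi)$ satisfies $\gr(f)\le\sqrt N<N$.

\begin{lemma}\label{lem:L}
The operator $L=L_\nu$ is essentially self-adjoint on the polynomials in $n$. Its closure has compact resolvent and simple eigenvalues $0,a,2a,\dots$, and its kernel consists of the constants. The closure acts by the formula above, and its domain contains all $f$ with $\gr(f)\le1$.
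\end{lemma}

\begin{proof}
Since $(n+\nu)\pi_n=N(n+1)\pi_{n+1}$, summation by parts shows that $L$ is symmetric on the sequences with $\gr(f)\le1$. The polynomials are dense, because $\pi_n$ decays exponentially. Moreover, $Ln^p=ap\,n^p$ up to terms of lower degree. So the orthogonal polynomials of $\pi$ form an eigenbasis, with eigenvalues $ap$. Sequences with $\gr(f)\le1$ lie in the domain of the adjoint, which equals the closure. The formula persists because point evaluations are continuous.
\end{proof}

For a sector of Table \ref{tab} and $\eta\notin-\N_0$, define the bounded perturbation
\begin{equation}\label{eq:T}
T_\lambda=L_\nu+a\xi-\frac{k}{n+\eta}.
\end{equation}

\begin{proposition}\label{prop:T}
Consider a sector of Table \ref{tab} and let $\eta\notin-\N_0$.
\begin{enumerate}
\item If $\lambda\in\Sigma_{l,k}$, then $\ker T_\lambda\ne\{0\}$, except possibly for $\lambda=2-l-\eps$ in rows 1 and 2.
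\item If $\ker T_\lambda\ne\{0\}$ and $c\ne0$, then $\lambda\in\Sigma_{l,k}$.
\item If $\ker T_\lambda\ne\{0\}$ and $k\ge0$, then $\lambda$ is real.
\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $w_n=\frac{(\eta)_n}{n!}f_n$ preserves $\gr$ and turns \eqref{eq:red} into $(n+\eta)(T_\lambda f)_n=0$. Part (1) now follows from Lemmas \ref{lem:rec}--\ref{lem:L}. In part (2), a kernel element gives a non-zero solution of \eqref{eq:red} with $\gr\le\sqrt N$. The sequence $w$ of Lemma \ref{lem:susy} is a multiple of it, so $\gr(x)=\gr(w)<N$. Part (3) follows from
\[
\Im\langle T_\lambda f,f\rangle=\frac{\Im\lambda}{2}\sum_n\pi_n|f_n|^2\Big(a+\frac{k}{|n+\eta|^2}\Big).\qedhere
\]
\end{proof}

\subsection{Test sequences}
For real $\lambda$ with $\eta>0$, the operator $T_\lambda$ is self-adjoint with compact resolvent. We denote its lowest eigenvalue by $E(\lambda)$. This function is continuous, and it is strictly increasing if $k\ge0$. To find its sign we use a discrete form of Barta's classical criterion.

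\begin{lemma}\label{lem:test}
Let $h_n>0$ with $h_{n+1}/h_n\to1$, and suppose that $R_n=(T_\lambda h)_n/h_n$ is bounded. If $R_n>0$ for all $n$, then $E(\lambda)>0$. If $R_n\le0$ for all $n$ and $R\not\equiv0$, then $E(\lambda)<0$.
\end{lemma}

\begin{proof}
Multiply the inequality $2|f_nf_{n+1}|\le\frac{h_{n+1}}{h_n}|f_n|^2+\frac{h_n}{h_{n+1}}|f_{n+1}|^2$ by $(n+\nu)\pi_n$ and sum. This gives $\langle T_\lambda f,f\rangle\ge\sum\pi_nR_n|f_n|^2$ for polynomials, and hence on the whole domain. The first claim follows by taking $f$ to be an eigenvector. In the second case $\langle T_\lambda h,h\rangle<0$.
\end{proof}

With one exception, we use $h_n=(\eta+1)_n/(q)_n$, where $q=\eta+1+\theta>0$ and $\theta$ is a parameter. Then $1-h_{n+1}/h_n=\theta/(n+q)$, and $1-h_{n-1}/h_n=-\theta/(n+\eta)$ for $n\ge1$. Therefore, for all $n\ge0$,
\begin{equation}\label{eq:R}
R_n=a(\xi-\theta)+\frac{\theta(\nu-q)}{n+q}+\frac{N\theta\eta-k}{n+\eta}.
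\end{equation}

\section{Growth rates for $k=l+a$}\label{sec:A}

\begin{proposition}\label{prop:A}
For $l\ge1$, the set $\Sigma_{l,l+a}$ contains $2-l$, and all its other elements are real and less than $-\frac12$. Moreover $E(-\frac12)>0$, and for $l=1$ also $E(-\frac35)<0$.
\end{proposition}

\begin{proof}
Take $\lambda=-\frac12$ and $\theta=\xi=\frac{2l+1}4$. Then $\eta=\frac{2l+3}4$, $q=l+2$ and $\nu-q=\frac a2$. For $l\ge2$ we have $\theta\eta\ge l$, so $N\theta\eta\ge l+a$ and $R_n>0$. For $l=1$,
\[
R_n=\frac{3a}{8(n+3)}-\frac{a+1}{4(4n+5)}=\frac{(10a-2)n+9a-6}{8(n+3)(4n+5)}>0 .
\]
Thus $E(\lambda)>0$ for all $\lambda\ge-\frac12$. The statement on $\Sigma_{l,l+a}$ follows from Lemma \ref{lem:susy} and Proposition \ref{prop:T}, since the values of $\lambda$ with $\eta\in-\N_0$ are real and at most $-3$.

For $l=1$, $\lambda=-\frac35$ and $\theta=\frac34$, formula \eqref{eq:R} gives
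\[
R_n=-\frac a{20}+\frac{3(10a+1)}{4(20n+59)}-\frac{a+1}{2(5n+6)}
=-\frac{a(5n-4)(20n-11)+125(n+4)}{20(20n+59)(5n+6)},
\]
which is negative for every integer $n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corot}]
In the sector $(1,N)$ we have $\nu=2+\frac d2$, $2\xi=\lambda+2$ and $2\eta=\lambda+3$. On $\ell^2(\pi)\oplus\ell^2(\pi)$ define
\begin{equation}\label{eq:H}
H=\begin{pmatrix}-\frac2aL_\nu-2&\beta\\ \beta&-2n-3\end{pmatrix},\qquad \beta=2\sqrt{N/a}.
\end{equation}
The diagonal part is self-adjoint with compact resolvent and simple eigenvalues $-2,-3,-4,\dots$. The off-diagonal part has norm $\beta$. Hence $H$ is self-adjoint, and the min-max principle gives $|\mu_n+n+1|\le\beta$.

Suppose first that $\eta\notin-\N_0$. Eliminating $g$ from $H(f,g)=\lambda(f,g)$ yields $T_\lambda f=0$. By Proposition \ref{prop:A}, the largest eigenvalue $\mu_1$ is therefore the zero of $E$ in $(-\frac35,-\frac12)$. In particular $c\ne0$ at every eigenvalue. Proposition \ref{prop:T} now shows that $\lambda$ is an eigenvalue of $H$ if and only if $\lambda\in\Sigma_{1,N}\setminus\{1\}$.

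It remains to prove this equivalence when $\eta=-M$ with $M\in\N_0$. In this case $\lambda$ is an eigenvalue if and only if
\begin{equation}\label{eq:deg}
f_M=0\quad\text{and}\quad(T_\lambda f)_n=0\ \text{ for all }n\ne M
\end{equation}
for some non-zero $f$ in the domain of $L$; the remaining equation only determines $g_M$. The sequence $w$ of Lemma \ref{lem:susy} has $w_0\ne0$ and $\gr(w)=\gr(x)$. Substitute $w_n=\frac{(\eta)_n}{n!}v_n$ for $n\le M$ and $w_n=\frac{(n-M-1)!}{n!}v_n$ for $n>M$. Then \eqref{eq:red} becomes $(T_\lambda v)_n=0$ for $n<M$. For $n>M$ it becomes the same equation with $v_M$ replaced by $0$. For $n=M$ it reads $(M+1)(M+\nu)w_{M+1}=-Nw_M$.

If $w_M=0$, then $w$ terminates and $v$ solves \eqref{eq:deg}. So $\lambda$ is both a growth rate and an eigenvalue. If $w_M\ne0$, then $w_{M+1}\neq0$, and the sequences satisfying \eqref{eq:deg} are the multiples of $v\mathbf 1_{n>M}$. This sequence is in the domain of $L$ if $\gr(w)\le1$, and only if $\gr(w)<N$. By Lemma \ref{lem:rec}, both conditions mean $\lambda\in\Sigma_{1,N}$.
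\end{proof}

\section{Growth rates for $k=1$}\label{sec:C}

\subsection{The case $l=1$}

\begin{proposition}\label{prop:twist}
The set $\Sigma_{1,1}\cap\{\Re\lambda\ge-\frac12\}$ equals $\{0\}$ for $d\ge4$. For $d=3$ it equals $\{0,\lambda_3\}$, where $-0.5<\lambda_3<-0.47$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:susy} gives $0\in\Sigma_{1,1}$. By Proposition \ref{prop:T}, any other growth rate in the half-plane is real, and $T_\lambda$ has a kernel there. The second eigenvalue of $T_\lambda$ is at least $a+\frac a4-\frac47>0$, so $E(\lambda)=0$. For $\lambda=-\frac12$ and $\theta=\xi=\frac14$,
\[
R_n=\frac{a}{8(n+3)}+\frac{7a-9}{4(4n+7)}.
\]
This is positive if $a\ge2$, and then $E$ has no zero in $[-\frac12,\infty)$. If $a=1$, it equals $\frac1{8n+24}-\frac1{8n+14}<0$. For $a=1$, $\lambda=-0.47$ and $\theta=\xi=0.265$, we have the exact expression
\[
R_n=\frac{0.12455}{n+3.03}-\frac{0.06455}{n+1.765}>0 .
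\]
So for $d=3$ the function $E$ has exactly one zero $\lambda_3$ in $[-\frac12,\infty)$, and it lies in the stated interval. It is a growth rate because $c\ne0$ there.
\end{proof}

\subsection{The case $l\ge2$}

\begin{proposition}\label{prop:C}
If $l\ge2$, then $\Sigma_{l,1}$ has no element with $\Re\lambda\ge-\frac12$.
\end{proposition}

\begin{proof}
Suppose that $\lambda$ is such an element. Then $\Re j\ge\frac54$. Since $2n+m=2j-\lambda$, we have $D_n=d(j^2-1)-\lambda j$. The function $\sigma(j)=(j^2-1)/j$ satisfies $\sigma(j)\sigma(j-1)=(j-2)(j+1)$. Substitute
\[
x_n=\frac{\sigma(j_0)\sigma(j_0+1)\cdots\sigma(j_0+n-1)}{n!}\,f_n
\]
into \eqref{eq:rec}. Then $\gr(f)\le1$ and
\[
\Big(L_\gamma+\frac a2(\lambda+l)-\frac{\lambda}{j^2-1}\Big)f=0 .
\]
Normalise $f$ so that the numbers $p_n=\pi_n|f_n|^2$ sum to $1$, and put $X=\langle L_\gamma f,f\rangle+\frac{al}2\ge1$. Then
\begin{equation}\label{eq:X}
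X+\frac{a\lambda}2=\lambda\sum_n\frac{p_n}{j^2-1}
=\lambda\sum_np_n\Big(\frac1{\lambda+2n+l-1}-\frac1{\lambda+2n+l+3}\Big).
\end{equation}
If $-\frac12\le\lambda\le0$, the left side is positive and the right side is not. If $\lambda>0$, the left side exceeds $1$, while $j^2-1\ge\frac14(\lambda+1)(\lambda+5)>\lambda$ makes the right side less than $1$. If $\lambda$ is not real, we divide \eqref{eq:X} by $\lambda$ and take imaginary parts:
\[
\frac X{|\lambda|^2}=\sum_np_n\Big(\frac1{|\lambda+2n+l-1|^2}-\frac1{|\lambda+2n+l+3|^2}\Big)<\frac1{|\lambda|^2}.
\]
Here we used $|\lambda+s|\ge|\lambda|$ for $s\ge1$ and $\Re\lambda\ge-\frac12$. This contradicts $X\ge1$.
\end{proof}

\section{Growth rates for $k=-l$}\label{sec:B}

\subsection{Reduction to $l=1$}

\begin{lemma}\label{lem:B}
Let $\lambda\in\Sigma_{l,-l}$ and $\Re\lambda\ge-\frac12$. Then either $l=0$ and $\lambda\in\{0,1\}$, or $l=1$ and $\lambda\in[-\frac12,0)$.
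\end{lemma}

\begin{proof}
If $l=0$ and $\lambda\ne0$, then $T_\lambda=L+\frac a2(\lambda-1)$ has a kernel by Proposition \ref{prop:T}. Lemma \ref{lem:L} forces $\lambda=1$.

Let $l\ge1$, so that $\Re\eta>0$. Take a unit vector $f\in\ker T_\lambda$ and put $p_n=\pi_n|f_n|^2$. Then
\[
\langle Lf,f\rangle+a\xi+l\sum_np_n\frac{n+\bar\eta}{|n+\eta|^2}=0 .
\]
If $\lambda$ is not real, the imaginary part gives $l\sum p_n|n+\eta|^{-2}=a$. The real part then reads
\[
\langle Lf,f\rangle+l\sum_n\frac{np_n}{|n+\eta|^2}+a\big(\Re\lambda+l-\tfrac12\big)=0 .
\]
All three terms are non-negative. The first vanishes only if $f$ is constant, and the second only if $f$ is supported at $n=0$. This is a contradiction, so $\lambda$ is real. The first identity now gives $\xi<0$, that is, $\lambda<1-l$.
\end{proof}

\subsection{The case $l=1$}

\begin{proposition}\label{prop:quad}
The set $\Sigma_{1,-1}\cap\{\Re\lambda\ge-\frac12\}$ is empty for $3\le d\le11$. For $d\ge12$ it consists of one real number $\lambda_d$, which has the bounds and the asymptotics stated in Theorem \ref{thm:main}.
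\end{proposition}

\begin{proof}
Here $\nu=\frac d2$, $\xi=\frac\lambda2$ and $\eta=\frac{\lambda+1}2$. By Lemma \ref{lem:B} it suffices to consider $\lambda\in[-\frac12,0]$. On this interval $c\ne0$, and the second eigenvalue of $T_\lambda$ is at least $\frac34a$. So the growth rates are exactly the zeros of $E$. In
\[
\eta\,T_\lambda=\eta L+\frac a4\lambda(\lambda+1)+\frac{\eta}{n+\eta}
\]
each term is non-decreasing in $\lambda$, and the middle one is strictly increasing. Hence $\eta E(\lambda)$ is strictly increasing.

\emph{Dimensions $d\le11$.} Take $\lambda=-\frac12$ and $h_{n+1}/h_n=(23n+25)/(23n+19)$. Then
\[
R_n=\frac{6(d-1)n}{23n+2}-\frac{6n+3d}{23n+19}-\frac{d-2}{4}+\frac4{4n+1}.
\]
This expression is affine in $d$. Its values at $d=2$ and $d=11$ are
\[
\frac4{4n+1}-\frac{36n+12}{(23n+2)(23n+19)}
\qquad\text{and}\qquad
\frac{n(828n^2-2813n+2433)+2}{4(4n+1)(23n+2)(23n+19)} .
\]
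The first is positive, as one sees by clearing denominators. The second is positive because $2813^2=7912969<8058096=4\cdot828\cdot2433$. Thus $E(-\frac12)>0$ for $3\le d\le11$, and $E$ has no zero.

\emph{Dimensions $d\ge12$.} Let $\lambda=-\omega$ with $0<\omega\le\frac12$, and take $\theta=\xi$. Then $q=\frac32-\omega>\eta$, and \eqref{eq:R} reads
\[
4R_n=\frac P{n+\eta}-\frac Q{n+q},\qquad P=4-N\omega(1-\omega),\qquad Q=\omega(a-1+2\omega)>0 .
\]
For $\omega=2/a$ we have $P-Q=(a-1)\omega^2>0$, so $R_n>0$. For $\omega=5/a\le\frac12$ we have
\[
qP-\eta Q=-2(1-2\omega)(2-\omega)\le0,
\]
and hence $\frac P{n+\eta}\le\frac Qq\cdot\frac{\eta}{n+\eta}\le\frac Q{n+q}$, the last inequality being strict for $n\ge1$. Therefore $E(-5/a)<0<E(-2/a)$. This gives the existence of $\lambda_d$ and the bounds.

\emph{The limit $d\to\infty$.} Let $f$ be a unit vector in $\ker T_{\lambda_d}$, and write $f=\alpha+f^\perp$ with $\alpha$ constant and $f^\perp$ orthogonal to the constants. By Lemma \ref{lem:L},
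\[
a\|f^\perp\|^2\le\langle Lf,f\rangle\le-a\xi\le\tfrac52 .
\]
So $\|f^\perp\|=O(a^{-1/2})$ and $|\alpha|\to1$. Pairing $T_{\lambda_d}f=0$ with the constant $1$ and using $\eta\ge\frac14$, we obtain
\[
a\lambda_d=-2\sum_n\frac{\pi_n}{n+\eta}+O(a^{-1/2}).
\]
As $d\to\infty$ we have $\eta\to\frac12$ and $\pi_n\to e^{-1/2}/(2^nn!)$ for each $n$. The limiting weights also sum to $1$, so the convergence holds in $\ell^1$. Hence
\[
a\lambda_d\to-4e^{-1/2}\sum_n\frac1{2^nn!\,(2n+1)}=-4\int_0^1e^{(s^2-1)/2}\,ds.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Propositions \ref{prop:A}, \ref{prop:twist}, \ref{prop:C} and \ref{prop:quad} and Lemma \ref{lem:B} cover all sectors. In the half-plane $\Re\lambda\ge-\frac12$ they leave only the following growth rates:
\begin{itemize}
\item $\lambda=1$ in the sectors $(0,0)$ and $(1,N)$;
\item $\lambda=0$ in the sectors $(0,0)$, $(1,1)$ and $(2,d)$;
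\item $\lambda_3$ in the sector $(1,1)$ if $d=3$, and $\lambda_d$ in the sector $(1,-1)$ if $d\ge12$.
\end{itemize}
By Lemma \ref{lem:sectors}, each of these sectors contributes the space $(a+r^2)\varphi_{l,k}W_{l,k}$. For $\lambda=1$ and $\lambda=0$ these spaces are spanned by \eqref{eq:sym1} and \eqref{eq:sym0}. The descriptions of $W_{1,1}$ and $W_{1,-1}$ give the remaining claims. \qed

\section{The nonlinear rate of convergence}\label{sec:nonlinear}

For $s\ge2$ we equip $H^s(B)\times H^{s-1}(B)$ with the equivalent Hilbert norm
\[
\|\mathbf f\|_s^2=\|\nabla^{s-1}\mathbf f\|_1^2+\|\mathbf f\|_1^2,\qquad
\|\mathbf f\|_1^2=\|\nabla f_1\|_{L^2(B)}^2+\|f_2\|_{L^2(B)}^2+\|f_1\|_{L^2(\partial B)}^2 .
\]
Let $\mathbf L_0\mathbf f=(f_2-r\partial_rf_1,\ \Delta f_1-r\partial_rf_2-f_2)$ for smooth $\mathbf f$. By \cite[Section 2.3]{DM2}, the closure of $\mathbf L_0$ generates a strongly continuous semigroup, and
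\[
\Re(\mathbf L_0\mathbf f,\mathbf f)_s\le(\tfrac d2-s)\|\mathbf f\|_s^2+(s-1)\|\mathbf f\|_1^2 .
\]

\begin{proof}[Proof of Corollary \ref{cor:nonlinear}]
The pair $\mathbf w=(u-u_0,(\partial_\tau+r\partial_r)(u-u_0))$ solves
\[
\partial_\tau\mathbf w=\mathbf L\mathbf w+\mathbf F(\mathbf w),\qquad\mathbf L=\mathbf L_0+\mathbf L' .
\]
The first component of $\mathbf L'\mathbf f$ is zero, and the second is linear in $f_1,\nabla f_1,f_2$ with smooth coefficients. For $s>\frac d2+1$ the space $H^{s-1}(B)$ is an algebra, and $\|\mathbf F(\mathbf w)\|_s\lesssim\|\mathbf w\|_s^2$ for bounded real $\mathbf w$.

As in \cite{DM2}, the Leibniz rule gives $\|\mathbf L'\mathbf f\|_s\le C\|\mathbf f\|_s+C_s\|\mathbf f\|_{s-1}$, with $C$ independent of $s$. We can therefore fix $s>\frac{3d}2$ so large that
\[
\Re(\mathbf L\mathbf f,\mathbf f)_s\le-\|\mathbf f\|_s^2+C_s'\|\mathbf f\|_{s-1}^2 .
\]
By Rellich's theorem, the last term is the quadratic form of a compact operator. Compact perturbations of a generator do not change the essential growth bound, so that of $e^{\tau\mathbf L}$ is at most $-1$ \cite[Proposition IV.2.12]{EN}.

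If $\mathbf f$ is an eigenvector of $\mathbf L$ whose eigenvalue has $\Re\lambda>-1$, then $f_1/(a+r^2)$ is a non-zero $C^d$ solution of \eqref{eq:mode}. So $\lambda\in\Sigma$ by Lemma \ref{lem:sectors}. Fix $0<\omega<\omega'<\omega_d$, and recall that $\omega_d<1$. Let $\mathbf P$ be the finite-rank spectral projection for $\{0,1\}$. The spectral decomposition of quasi-compact semigroups \cite[Theorem V.3.1]{EN}, applied to $e^{\tau(\mathbf L+\omega')}$, gives $\|e^{\tau\mathbf L}(1-\mathbf P)\|\lesssim e^{-\omega'\tau}$. On the range of $\mathbf P$, the backward flow $e^{-\tau\mathbf L}$ grows at most polynomially.

Suppose that $\|\mathbf w\|_s=O(e^{-\delta\tau})$ with $\delta>0$. Then $\|\mathbf F(\mathbf w)\|_s=O(e^{-2\delta\tau})$, and
\[
\mathbf P\mathbf w(\tau)=-\int_\tau^\infty e^{(\tau-\tau')\mathbf L}\,\mathbf P\mathbf F(\mathbf w(\tau'))\,d\tau'=O(e^{-2\delta\tau}).
\]
Duhamel's formula from $\tau_0$ gives $(1-\mathbf P)\mathbf w=O(e^{-\min\{2\delta,\omega\}\tau})$. Thus $\delta$ can be replaced by $\min\{2\delta,\omega\}$, and after finitely many steps by $\omega$.
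\end{proof}

\begin{remark}\label{rem:DM}
Theorem 1.1 of \cite{DM2} states the following for every sufficiently large integer $p$. Smooth data that are close enough to those of $u_0$ in $H^p\times H^{p-1}(B_2)$ produce a solution in the backward light cone of some point $(t_*,x_*)$. Its difference from an image of $u_0$ under the symmetry group is $O((t_*-t)^\delta)$ for some $\delta>0$, in the $H^p\times H^{p-1}$ norm on the sections of the cone rescaled to unit size. If $p>s+1+\frac d2$, Sobolev embedding and the equation bound the spacetime derivatives of order $i\le s+1$ of this difference by $O((t_*-t)^{\delta-i})$. Such bounds are preserved by the symmetries, because the values of $t_*-t$ in two Lorentz frames are comparable in the cone. After undoing the symmetry, Corollary \ref{cor:nonlinear} therefore applies near the tip of the cone.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Sha} J. Shatah, Weak solutions and development of singularities of the SU(2) $\sigma$-model, Comm. Pure Appl. Math. 41 (1988), 459--469.

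\bibitem{TS} N. Turok and D. Spergel, Global texture and the microwave background, Phys. Rev. Lett. 64 (1990), 2736.

\bibitem{BB} P. Bizo\'n and P. Biernat, Generic self-similar blowup for equivariant wave maps and Yang--Mills fields in higher dimensions, Comm. Math. Phys. 338 (2015), 1443--1450.

\bibitem{WKD} M. Weissenbacher, H. Koch and R. Donninger, Mode stability of blow-up for wave maps in the absence of symmetry, arXiv preprint, March 2025.

\bibitem{DM1} R. Donninger and F. Moscatelli, Mode stability of self-similar wave maps without symmetry in higher dimensions, arXiv:2601.19515.

\bibitem{DM2} R. Donninger and F. Moscatelli, Blowup stability of wave maps without symmetry, arXiv:2601.19516.

\bibitem{Biz} P. Bizo\'n, An unusual eigenvalue problem, Acta Phys. Polon. B 36 (2005), 5--15.

\bibitem{BBM} P. Biernat, P. Bizo\'n and M. Maliborski, Threshold for blowup for equivariant wave maps in higher dimensions, arXiv:1608.07707.

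\bibitem{CDX} O. Costin, R. Donninger and X. Xia, A proof for the mode stability of a self-similar wave map, Nonlinearity 29 (2016), 2451--2473.

\bibitem{CDG} O. Costin, R. Donninger and I. Glogi\'c, Mode stability of self-similar wave maps in higher dimensions, Comm. Math. Phys. 351 (2017), 959--972.

\bibitem{DSA} R. Donninger, B. Sch\"orkhuber and P. C. Aichelburg, On stable self-similar blow up for equivariant wave maps: the linearized problem, Ann. Henri Poincar\'e 13 (2012), 103--144.

\bibitem{KM} S. Karlin and J. McGregor, Linear growth, birth and death processes, J. Math. Mech. 7 (1958), 643--662.

\bibitem{Och} H. Ochiai, Non-commutative harmonic oscillators and Fuchsian ordinary differential operators, Comm. Math. Phys. 217 (2001), 357--373.

\bibitem{RW} C. Reyes-Bustos and M. Wakayama, Covering models of the asymmetric quantum Rabi model: $\eta$-shifted non-commutative harmonic oscillators, arXiv:2209.14665.

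\bibitem{Nak} R. Nakahama, Equivalence between non-commutative harmonic oscillators and two-photon quantum Rabi models, arXiv:2405.19814.

\bibitem{EN} K.-J. Engel and R. Nagel, One-Parameter Semigroups for Linear Evolution Equations, Graduate Texts in Mathematics 194, Springer, 2000.

\end{thebibliography}

\end{document}
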